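\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{corA}{Corollary \ref{cor:uniform}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\coc}{{}^{\frown}}

\title[A short proof on Kim-dividing in NATP theories]
{A Short Proof that Kim-dividing is Coheir-dividing in NATP Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of a theorem of Kim and Lee
\cite{KL}: in an NATP theory, a formula which Kim-divides over a model
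$M$ divides along a coheir over $M$.

We name all subsets of the finite powers of $M$ and complete the given
invariant type arbitrarily in the new language. The restriction of the
completion to $M$ has a unique coheir, and an induction on finite binary
trees shows that this coheir works.

Like the original proof, this argument quotes the equivalence of $k$-ATP
and ATP. In the last section we show how to do without that result as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Kaplan and Ramsey \cite{KR20} defined Kim-dividing over a model $M$ as
dividing along a Morley sequence in some global $M$-invariant type.
Allowing only types which are finitely satisfiable in $M$ gives
coheir-dividing. The second notion is often easier to handle. For
instance, it is unaffected by dummy parameters, whereas an example of
Hanson \cite{Han} shows that Kim-dividing can be affected by them (see
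also the discussion in \cite[Section 2]{KrR}). In particular, the two
notions differ in general.

They agree in NTP$_2$ theories by Chernikov and Kaplan \cite{CK12}, and in
NSOP$_1$ theories by \cite{KR20}. Both classes are contained in the class
of theories without the antichain tree property (NATP), introduced by Ahn
and Kim \cite{AK}. Kim and Lee \cite[Theorem 3.10]{KL} proved that the two
notions agree in every NATP theory. We do not know of another proof of
their theorem in the literature.

Their strategy is to build a tree whose chains are Morley sequences in the
given invariant type $p$ and whose antichains are Morley sequences in a
coheir. The basic step takes two coheir-independent copies of a tree and
adds a root realizing $p$ over both. The difficulty is that each new root
brings a new coheir with it, while an antichain meeting several levels must
be generated by a single one. Kim and Lee overcome this by transfinite
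recursion. They construct a coherent sequence of global coheirs, with
variables indexed by ill-founded trees, until there are more levels than
coheirs. They then extract a subtree from infinitely many levels carrying
the same coheir.

\subsection{Overview}
We reprove their theorem, with no restriction on the language or the model.

\begin{thmA}
Let $M$ be a model of an NATP theory. Every formula $\varphi(x,a)$ which
Kim-divides over $M$ also coheir-divides over $M$.
\end{thmA}

Our observation is that the coheir can be chosen before the tree is built.
Add a predicate for each subset of each $M^n$, so that every type over $M$
has exactly one coheir. Let $p^+$ be \emph{any} completion of $p$ in the
larger language; it need not be invariant. If every root is chosen to
realize $p^+$, then all nodes have the same type over $M$ in the larger
language, and hence the same coheir. So finite trees suffice, and there is
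no transfinite recursion, counting of coheirs, or extraction of a subtree.
The proof consists of Lemmas \ref{lem:unique} and \ref{lem:tree}, and it
identifies a witness.

\begin{corA}
Suppose that $T$ is NATP and $p$ is a global $M$-invariant type. Let $p^+$
be any completion of $p$ as above, and let $q$ be the reduct to the
original language of the coheir of $p^+|_M$. Then every formula which
divides along $p$ divides along $q$.
\end{corA}

Two of the ingredients are borrowed. The step of doubling a tree and adding
a root is the successor step of \cite[Lemma 3.9]{KL}. Hanson
\cite[Proposition 1.7]{Han} uses a similar step on finite trees, with a
strongly bi-invariant type generating the antichains. The uniqueness of
coheirs over a model with all subsets named is folklore; Colla and Zambella
\cite[Section 2]{CZ} record it and apply it in Ramsey theory. What we add
is the choice of the coheir through $p^+$.

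Apart from textbook facts on invariant types, Section \ref{sec:main} quotes
one result, that $k$-ATP implies ATP \cite{AKL}. It is quoted at the same
point in \cite{KL}. Section \ref{sec:k}, which is not needed for the main
proof, shows that even this can be avoided.

\section{Preliminary}

Throughout, $T$ is a complete $\LL$-theory with monster model $\M$, and
$M\prec\M$ is small.

\subsection{Tree properties}

\begin{nota}
For $\eta,\nu\in 2^{<\omega}$, we write $\eta\lhd\nu$ if $\eta$ is a proper
initial segment of $\nu$. Chains and antichains are taken with respect to
$\lhd$. Given a tree of tuples $(a_\eta)$, we put
$a_{\rhd\eta}=\{a_\nu:\eta\lhd\nu\}$. For a finite antichain $X$, we write
$a_X$ for the sequence $(a_\eta)_{\eta\in X}$ in lexicographic order.
\end{nota}

\begin{dfn}\cite{AK,AKL}
Let $k\ge 2$. A \emph{$k$-antichain tree} for $\varphi(x,y)$ is a family
$(a_\eta)$, indexed by $2^{<\omega}$ or by some $2^{\le h}$, such that
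$\{\varphi(x,a_\eta)\}_{\eta\in X}$ is
\begin{itemize}
\item[(i)] consistent whenever $X$ is an antichain,
\item[(ii)] inconsistent whenever $X$ is a chain with $k$ elements.
\end{itemize}
The formula has \emph{$k$-ATP} if it has such a tree indexed by
$2^{<\omega}$. By compactness, it is equivalent to have one indexed by
$2^{\le h}$ for every $h<\omega$. \emph{ATP} means $2$-ATP, and $T$ is
\emph{NATP} if no formula has ATP.
\end{dfn}

Allowing parameters in $\varphi$ makes no difference to NATP, since they
can be appended to every node.

\begin{fact}\cite[Lemma 3.20]{AKL}\label{fact:k}
If $T$ is NATP, then no formula has $k$-ATP for any $k\geq 2$.
\end{fact}

\subsection{Invariant types and dividing}
A \emph{coheir} is a global type which is finitely satisfiable in $M$. If
$p$ is a global $M$-invariant type and $C\supseteq M$ is small, a
\emph{Morley sequence in $p$ over $C$} is a finite or infinite sequence
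$(a_i)$ with $a_i\models p|_{Ca_{<i}}$ for all $i$. The following holds in
any theory.

\begin{fact}\cite[Section 2.2]{Sim}\label{fact:basic}
\begin{itemize}
\item[(i)] Every type over $M$ extends to a coheir, and coheirs are
$M$-invariant.
\item[(ii)] If $p$ is $M$-invariant and $m<\omega$, there is a global
$M$-invariant type $p^{\otimes m}$ such that, for each small
$C\supseteq M$, the realizations of $p^{\otimes m}|_C$ are exactly the
Morley sequences of length $m$ in $p$ over $C$. If $p$ is a coheir, so is
$p^{\otimes m}$.
\end{itemize}
\end{fact}

\begin{dfn}
Let $p(y)$ be a global $M$-invariant type and $(a_i)_{i<\omega}$ a Morley
sequence in $p$ over $M$.
\begin{itemize}
\item[(i)] $\varphi(x,y)$ \emph{$k$-divides along $p$} if
$\{\varphi(x,a_i)\}_{i<k}$ is inconsistent. It \emph{divides along $p$} if
this holds for some $k$, which we may take to be at least $2$.
\item[(ii)] $\varphi(x,a)$ \emph{Kim-divides over $M$} if $\varphi(x,y)$
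divides along some global $M$-invariant extension of $\tp(a/M)$. It
\emph{coheir-divides over $M$} if the extension can be taken to be a coheir.
\end{itemize}
\end{dfn}

\section{From Kim-dividing to coheir-dividing in NATP theories}
\label{sec:main}

We first set up the expansion.

\begin{nota}
Let $\LL^+$ be $\LL$ together with a predicate for each subset of $M^n$,
for each $n<\omega$, and let $M^+$ be the natural expansion of $M$. We take
$\M$ to be the $\LL$-reduct of a monster model $\M^+\succ M^+$. This loses
no generality: an $M$-invariant type extends canonically to any larger
model, and doing so preserves both finite satisfiability in $M$ and the
type over $M$ of its Morley sequences.

We write $\tp^+$ and $\equiv^+$ for types and equality of types in $\LL^+$.
Global $\LL^+$-types carry a superscript $+$; those without one are
$\LL$-types. No tameness of $\M^+$ is assumed.
\end{nota}

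\begin{lem}\label{lem:unique}
Let $M\subseteq C\subseteq\M$.
\begin{itemize}
\item[(i)] Every complete $\LL^+$-type over $M$ has exactly one extension
to a complete $\LL^+$-type over $C$ which is finitely satisfiable in $M$.
\item[(ii)] Let $C$ be small, and let $I$ be a finite Morley sequence over
$M$ in an $\LL^+$-coheir $q^+$. If $\tp^+(I/C)$ is finitely satisfiable in
$M$, then $I$ is a Morley sequence in $q^+$ over $C$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Existence is Fact \ref{fact:basic}(i). Let $s'$ be such an extension of
$s$, let $\theta(z)$ be an $\LL^+(C)$-formula, and let $R$ be the predicate
naming the set of solutions of $\theta$ in $M$. The formula
$\neg(\theta(z)\leftrightarrow R(z))$ has no solution in $M$, so it is not
in $s'$. Hence $\theta(z)\in s'$ if and only if $R(z)\in s$.

(ii) Let $m$ be the length of $I$. Both $\tp^+(I/C)$ and
$(q^+)^{\otimes m}|_C$ extend $\tp^+(I/M)$ and are finitely satisfiable in
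$M$. They are equal by (i).
\end{proof}

In view of (i), we speak of \emph{the} coheir of an $\LL^+$-type over $M$.

\begin{lem}\label{lem:tree}
Let $T$ be arbitrary and $p(y)$ a global $M$-invariant $\LL$-type. Let
$p^+$ be any complete global $\LL^+$-type containing $p$, and let $q^+$ be
the coheir of $p^+|_M$. For each $h<\omega$, there is
$(a_\eta)_{\eta\in 2^{\le h}}$ such that:
\begin{itemize}
\item[($\ast$)] $a_\eta\models p|_{Ma_{\rhd\eta}}$ for every $\eta$,
\item[($\ast\ast$)] $a_X$ is a Morley sequence in $q^+$ over $M$ for every
antichain $X$.
\end{itemize}
\end{lem}

\begin{proof}
For $h=0$, take any realization of $p^+|_M=q^+|_M$. Suppose that
$B=(b_\eta)_{\eta\in2^{\le h}}$ satisfies ($\ast$) and ($\ast\ast$). Choose
$B'=(b'_\eta)_{\eta\in2^{\le h}}$ realizing the coheir of $\tp^+(B/M)$ over
$MB$, and then choose $c\models p^+|_{MBB'}$. Put
\[
a_\emptyset=c,\qquad a_{0\coc\eta}=b_\eta,\qquad a_{1\coc\eta}=b'_\eta .
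\]
Since $B'\equiv^+_M B$, and $p$ and $q^+$ are $M$-invariant, $B'$ also
satisfies ($\ast$) and ($\ast\ast$). Condition ($\ast$) holds at the root
because $p\subseteq p^+$, so it holds everywhere.

Condition ($\ast\ast$) holds for $X=\{\emptyset\}$ because $c$ realizes
$p^+|_M=q^+|_M$. For any other antichain $X$, there are antichains
$X_0,X_1\subseteq 2^{\le h}$ such that $a_X$ is $b_{X_0}$ followed by
$b'_{X_1}$. Both parts are Morley sequences in $q^+$ over $M$. By Lemma
\ref{lem:unique}(ii), the second is a Morley sequence in $q^+$ over $MB$.
Hence $a_X$ is a Morley sequence in $q^+$ over $M$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a model of an NATP theory. Every formula $\varphi(x,a)$ which
Kim-divides over $M$ also coheir-divides over $M$.
\end{thm}

\begin{proof}
Let $\varphi$ $k$-divide along an $M$-invariant type $p\supseteq\tp(a/M)$,
with $k\ge2$. As $p$ is finitely satisfiable in $\M$, it extends to a
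complete global $\LL^+$-type $p^+$. Let $q^+$ be the coheir of $p^+|_M$,
and let $q$ be its reduct to $\LL$. Then $q$ is a coheir extending
$\tp(a/M)$.

Suppose that $\varphi$ does not divide along $q$, and consider the trees of
Lemma \ref{lem:tree}. By ($\ast\ast$), each antichain is a Morley sequence
in $q$ over $M$, so its instances of $\varphi$ are consistent. By ($\ast$),
each chain of $k$ nodes, read towards the root, is a Morley sequence in $p$
over $M$, so its instances of $\varphi$ are inconsistent. Thus $\varphi$
has $k$-ATP, contrary to Fact \ref{fact:k}.
\end{proof}

The formula played no part in the choice of $q$, so we have proved the
following.

\begin{cor}\label{cor:uniform}
Suppose that $T$ is NATP and $p$ is a global $M$-invariant type. Let $p^+$
be any complete global $\LL^+$-type containing $p$, and let $q$ be the
$\LL$-reduct of the coheir of $p^+|_M$. Then every $\LL$-formula which
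divides along $p$ divides along $q$.\qed
\end{cor}

\begin{rmk}
The existence of a coheir which serves for all formulas dividing along $p$
can also be read off from the proof in \cite{KL}. Since $q$ depends on $p$,
the corollary does not settle the problem considered there, of finding one
type which witnesses all instances of Kim-dividing of $a$ over $M$.
\end{rmk}

\section{Some remarks on avoiding $k$-ATP}\label{sec:k}

The trees of Lemma \ref{lem:tree} also lead directly to ATP, so Theorem
\ref{thm:main} can be proved from Fact \ref{fact:basic} alone. As in the
proof of Fact \ref{fact:k} in \cite{AKL}, we pass to a conjunction of
instances of $\varphi$ and use that an antichain of antichains is an
antichain. The uniformity we need comes from taking identical copies of one
finite tree, so no tree indiscernibility is involved.

\begin{dfn}
A tuple $e$ is \emph{compatible} with a global $\LL$-type $r$ if
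$r\cup\tp^+(e/M)$ is consistent.
\end{dfn}

\begin{lem}\label{lem:pairs}
The trees constructed in the proof of Lemma \ref{lem:tree} also satisfy:
\begin{itemize}
\item[($\ast{\ast}\ast$)] $(a_\nu,a_\eta)$ is compatible with
$p^{\otimes2}$ whenever $\eta\lhd\nu$.
\end{itemize}
\end{lem}

\begin{proof}
The condition depends only on the $\LL^+$-type of the tree over $M$, so it
passes from $B$ to $B'$. It remains to treat a pair $(b,c)$, where $b$ is a
node of $B$ or $B'$ and $c$ is the new root. We have $b\models p^+|_M$ and
$c\models p^+|_{Mb}$. By compactness, it suffices to realize
$\tp^+(bc/M)\cup p^{\otimes2}|_{Md}$ for an arbitrary finite tuple $d$.

Take $b^*\models p^+|_{Md}$. As $b^*\equiv_M^+b$, there is $d'$ with
$bd'\equiv^+_Mb^*d$, and then $b\models p|_{Md'}$ by invariance of $p$.
Take $c'\models p^+|_{Mbd'}$. Then $bc'\equiv^+_Mbc$ and
$(b,c')\models p^{\otimes2}|_{Md'}$. Apply an automorphism of $\M^+$ over
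$M$ sending $d'$ to $d$. By invariance of $p^{\otimes 2}$, the image of
$(b,c')$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} without Fact \ref{fact:k}]
Suppose that $\varphi$ $k$-divides along an $M$-invariant
$p\supseteq\tp(a/M)$, but $\varphi(x,a)$ does not coheir-divide over $M$.
We find an $\LL$-formula with ATP.

Put $\varphi_n(x,y_0\dots y_{n-1})=\bigwedge_{j<n}\varphi(x,y_j)$. Call
$e=(e_0,\dots,e_{n-1})$ \emph{$m$-consistent} if $\varphi_n$ does not
$m$-divide along the coheir of $\tp^+(e/M)$. Call $n\ge1$ \emph{good} if,
for every $m\geq1$, some $m$-consistent tuple is compatible with
$p^{\otimes n}$.

The number $1$ is good: if $p^+$ completes $p$, then by our assumption any
realization of $p^+|_M$ is $m$-consistent for all $m$. No $n\ge k$ is good:
a tuple $e$ compatible with $p^{\otimes n}$ realizes $p^{\otimes n}|_M$, so
$\varphi_n(x,e)$ is inconsistent. Let $n$ be the largest good number, and
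put $r=p^{\otimes n}$. As $2n$ is not good, there is $m\ge 1$ such that no
tuple compatible with $r^{\otimes2}=p^{\otimes 2n}$ is $m$-consistent. We
show that
\[
\psi(x,z_0\dots z_{m-1}):=\bigwedge_{i<m}\varphi_n(x,z_i)
\]
has ATP.

Fix $h<\omega$. Choose an $m2^h$-consistent tuple $e$ compatible with $r$,
and a complete global $\LL^+$-type $r^+\supseteq r\cup\tp^+(e/M)$. Let
$s^+$ be the coheir of $r^+|_M=\tp^+(e/M)$. Apply Lemmas \ref{lem:tree} and
\ref{lem:pairs} to $r$ and $r^+$ to get a tree
$B=(b_\eta)_{\eta\in2^{\le h}}$. Let $B^0,\dots,B^{m-1}$ be a Morley
sequence over $M$ in the coheir of $\tp^+(B/M)$, where
$B^i=(b^i_\eta)_{\eta\in 2^{\le h}}$, and put
$d_\eta=(b^0_\eta,\dots,b^{m-1}_\eta)$.

Let $X$ be an antichain. By ($\ast\ast$) and Lemma \ref{lem:unique}(ii),
each $b^i_X$ is a Morley sequence in $s^+$ over $MB^0\dots B^{i-1}$. So the
concatenation of $b^0_X,\dots,b^{m-1}_X$ is a Morley sequence in $s^+$ over
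$M$, of length at most $m2^h$. By the choice of $e$, the set
$\{\psi(x,d_\eta)\}_{\eta\in X}$ is consistent.

Let $\eta\lhd\nu$. Restricting a coheir to some of its variables gives a
coheir, so the pairs $(b^i_\nu,b^i_\eta)$, $i<m$, form a Morley sequence
over $M$ in the coheir of $\tp^+(b_\nu b_\eta/M)$. By ($\ast{\ast}\ast$)
and the choice of $m$, the tuple $(b_\nu,b_\eta)$ is not $m$-consistent.
This says precisely that $\psi(x,d_\nu)\wedge\psi(x,d_\eta)$ is
inconsistent.

Thus $(d_\eta)_{\eta\in2^{\le h}}$ is a $2$-antichain tree for $\psi$.
Since $\psi$ does not depend on $h$, it has ATP.
\end{proof}

\end{document}
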